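\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{eg}{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathscr D}
\newcommand{\ot}{\otimes}

\title[Invariant subalgebras of central simple algebras]
{A short proof of the classification of invariant subalgebras of
central simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group $G$ act by automorphisms on a finite-dimensional central simple
algebra $A=\End_D(V)$, and suppose that the projective representation $V$ is
irreducible. A theorem of Sage puts the invariant subalgebras of $A$ in
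bijection with conjugacy classes of induction data. We give a short proof,
valid for every group and every field. A rank argument shows that a nonzero
invariant subspace of $A$ which is closed under multiplication contains the
identity. Applied to the sum of the translates of a minimal ideal, this fact
produces the induction data in one step. We then deduce the explicit form of
the classification over an algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\End_D(V)$ be a central simple algebra over a field $F$, and let a
group $G$ act on it by $F$-algebra automorphisms. The action comes from a
projective representation of $G$ on $V$, which we take to be irreducible.
Although $V$ then has no interesting invariant subspaces, $A$ may have many
invariant subalgebras. For example, if $V$ is induced from a representation
$W$ of a subgroup $H$, then the operators which are block diagonal with
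respect to the translates of $W$ form such a subalgebra. More generally, one
may place an $H$-invariant simple subalgebra $C$ of $\End_D(W)$ in the first
block and its translates in the others.

Sage, motivated by exact relations for composite materials, proved that every
invariant subalgebra is obtained in this way and that the triple $(H,W,C)$ is
unique up to conjugacy \cite[Theorem 3.15]{S}. His proof first shows that an
invariant subalgebra $B$ is semisimple. It then passes to the Wedderburn
components of $B$, matches them with the isotypic components of $V$, and
shows that $G$ permutes them transitively. A cocycle computation embeds an
abstract induced algebra in $A$, and Frobenius reciprocity completes the
parametrization. Zarhin \cite{Z1,Z2} also studies invariant subalgebras by
way of semisimplicity and isotypic components. The quickest route we know of
in the literature is the one Galindo and Medina take for Galois objects of
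finite groups \cite[\S3]{GM}, which adapts to the present setting. There the
Jacobson radical vanishes because it is invariant, Wedderburn's theorem
splits the algebra, and orbit sums of central idempotents give transitivity.
All of these arguments first decompose the algebra by structure theory and
afterwards examine how $G$ moves the pieces.

In this paper, the decomposition comes from the group action itself. In
Section~2, we prove by linear algebra that a nonzero invariant subspace of
$A$ closed under multiplication contains $1$. In Section~3, we apply this to
the sum of the translates of one minimal ideal $C$ of $B$. The resulting
equation $1=e_1+\dots+e_l$ splits $B$ and $V$ at once, and transitivity holds
by construction. The bijection is thus obtained without the radical,
semisimple modules, the Wedderburn decomposition of $B$, cocycle identities,
or Frobenius reciprocity. Beyond the facts needed to state the theorem, we
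quote only the classical centralizer theorem for simple subalgebras, and only
for the clause on dual pairs. In the final section, we derive Sage's
description of the invariant subalgebras by tensor factorizations when $F$ is
algebraically closed.

Two ingredients of the rank argument are borrowed. Spanning $V$ by the
translates of a minimal stable subspace is Clifford's idea \cite{C}, and it
is used in \cite{S} as well. Enlarging a kernel by passing from $x$ to
$(1-q)x$ is the device behind Tominaga's theorem on local units
\cite[Theorem 1]{T}. The tensor factorization argument of the last section is
standard and also goes back to \cite{C}.

\section{Preliminaries and Nonunital Subalgebras}

Throughout, $D$ is a finite-dimensional central division algebra over $F$,
$V$ is a nonzero finite-dimensional $D$-vector space, and $G$ acts on
$A=\End_D(V)$ by $F$-algebra automorphisms. Subalgebras contain the identity
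of the ambient algebra, ideals are two-sided, and minimal ideals are nonzero.

By the Skolem--Noether theorem, every $F$-algebra automorphism of $A$ is
inner. We may therefore write $g\cdot a=\rho(g)a\rho(g)^{-1}$ with
$\rho(g)\in A^\times$ and $\rho(1)=1$. Then
$\rho(gh)\in F^*\rho(g)\rho(h)$, so $\rho$ is a projective representation,
and $gU=\rho(g)U$ defines an action of $G$ on the set of $F$-subspaces $U$ of
$V$. Our standing hypothesis is that
\begin{equation}\label{E:irr}
\text{the only $G$-invariant $D$-subspaces of $V$ are $0$ and $V$.}
\end{equation}
This holds in particular when $V$ is irreducible, that is, when $A$ is
$G$-simple in the sense of \cite{S}.

The classification rests on the following lemma.

\begin{lem}\label{T:unit}
Let $Q$ be a nonzero $G$-invariant $F$-subspace of $A$ with $QQ\subseteq Q$.
Then $1\in Q$.
\end{lem}

\begin{proof}
The vectors killed by all of $Q$ form a proper invariant $D$-subspace, so
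$Qv\ne0$ whenever $v\ne0$. Call $U$ \emph{minimal} if it is minimal among the
nonzero $Q$-stable $F$-subspaces of $V$. If $v$ is a nonzero vector of such a
$U$, then $Qv=U$, and so $v\in Qv$. The operators $\rho(g)$ and the nonzero
elements of $D$ normalize $Q$, hence permute the minimal subspaces. By
\eqref{E:irr}, these subspaces span $V$.

Choose $x\in1+Q$ of least rank, and suppose that $x\ne0$. Then $xu\ne0$ for
some vector $u$ in a minimal subspace $U$. Since $xu\in U$, there is a
$q\in Q$ with $qxu=xu$. The operator $(1-q)x$ lies in $1+Q$ and kills both
$\ker x$ and $u$, so it has smaller rank than $x$. This contradiction shows
that $x=0$. Thus $0\in1+Q$, and $1\in Q$.
\end{proof}

\begin{rem}
The lemma says that $\{0\}$ is the only nonunital invariant subalgebra. In
\cite[Proposition 3.29]{S}, this is deduced from the classification when $F$
is algebraically closed and $V$ is primitive. We will argue in the opposite
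direction.
\end{rem}

\section{Invariant Subalgebras}

We begin with the induction data and the subalgebras they define.

\begin{defn}
An \emph{inducing pair} $(H,W)$ consists of a subgroup $H$ of finite index in
$G$ and an $H$-invariant $D$-subspace $W$ of $V$ such that
\begin{equation}\label{E:sum}
V=\bigoplus_{gH\in G/H}gW.
\end{equation}
\end{defn}

It is equivalent to require $V\cong\Ind_H^G(W)$, as is done in \cite{S}.
Indeed, \eqref{E:sum} is the internal description of the induced
representation. Conversely, any such isomorphism gives
$\dim V=[G:H]\dim W$. The translates of $W$ span $V$ by \eqref{E:irr}, so
their sum is then direct.

Given an inducing pair, let $e\in A$ be the projection onto $W$ determined by
\eqref{E:sum}. Since $\rho(g)$ permutes the summands, $g\cdot e$ is the
projection onto $gW$. In particular, the stabilizer of $e$ is $H$. Extension
by zero identifies $\End_D(W)$ with $eAe$, compatibly with the action of $H$.
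For an $H$-invariant subalgebra $C$ of $\End_D(W)$, put
\[
\Theta_{(H,W,C)}=\bigoplus_{gH\in G/H}g\cdot C\subseteq A.
\]
The summands lie in different diagonal blocks, contain the projections
$g\cdot e$, and are permuted by $G$. Hence $\Theta_{(H,W,C)}$ is an invariant
subalgebra, and it is the direct product of the algebras $g\cdot C$. For
$c\in C$, the operator $g\cdot c$ sends $\rho(g)w$ to $\rho(g)cw$ for
$w\in W$ and kills the other translates of $W$. This is the operator that
Sage assigns to $g\ot c\in\Ind_H^G(C)$, so our $\Theta_{(H,W,C)}$ is his.

Call $(H,W,C)$ a \emph{simple triple} if, in addition, $C$ is simple. The
group $G$ acts on simple triples by
$g(H,W,C)=(gHg^{-1},gW,g\cdot C)$, and $\Theta$ is constant on the orbits.
Let $\D$ be the set of orbits, and let $\D_{(H,W)}$ consist of those orbits
which contain a triple beginning with $(H,W)$.

We now read off a simple triple from any minimal ideal of an invariant
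subalgebra.

\begin{prop}\label{T:ideal}
Let $B$ be an invariant subalgebra of $A$, and let $C$ be a minimal ideal of
$B$. Let $H$ be the stabilizer of $C$ in $G$, and set $W=CV$. Then $(H,W,C)$
is a simple triple, and $B=\Theta_{(H,W,C)}$.
\end{prop}

\begin{proof}
The translates of $C$ are minimal ideals of $B$. Two distinct ones therefore
have zero intersection, and hence zero product. The sum of all the translates
is a nonzero invariant ideal of $B$, so Lemma~\ref{T:unit} gives
\[
1=e_1+\dots+e_l,\qquad e_i\in C_i,
\]
for some distinct translates $C_1,\dots,C_l$. Any further translate would be
annihilated by $1$, so there is none. Thus $l=[G:H]$, and we may take
$C_1=C$.

Multiplying the displayed equation on either side by $c\in C_i$ gives
$c=e_ic=ce_i$. So $e_i$ is an identity element for $C_i$, the $e_i$ are
orthogonal idempotents, and
\[
B=C_1\oplus\dots\oplus C_l,\qquad
V=e_1V\oplus\dots\oplus e_lV,\qquad e_iV=C_iV.
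\]
Since $(g\cdot C)V=gW$, it follows that $(H,W)$ is an inducing pair with
projection $e_1$, that $C$ is an $H$-invariant subalgebra of $e_1Ae_1$, and
that $B=\Theta_{(H,W,C)}$. Finally, an ideal of the direct factor $C$ is an
ideal of $B$, so $C$ is simple by minimality.
\end{proof}

To state the full theorem, write $Z_A(B)$ for the centralizer of $B$ in $A$,
$Z(B)$ for its center, and $Z_0(B)$ for the $F$-span of its central primitive
idempotents. Two subalgebras form a \emph{dual pair} if each is the
centralizer of the other. The classical centralizer theorem
\cite[\S4.6]{J} says that if $C$ is a simple subalgebra of a
finite-dimensional central simple algebra, then its centralizer $C'$ is
simple and $(C,C')$ is a dual pair.

\begin{thm}[Sage]\label{T:main}
The map $(H,W,C)\mapsto\Theta_{(H,W,C)}$ induces a bijection from $\D$ onto
the set of invariant subalgebras of $A$. If $(H,W,C)$ is a simple triple,
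$B=\Theta_{(H,W,C)}$, and $C'$ is the centralizer of $C$ in $\End_D(W)$, then
\[
Z_A(B)=\Theta_{(H,W,C')},\qquad
Z(B)=\Theta_{(H,W,Z(C))},\qquad
Z_0(B)=\Theta_{(H,W,F1_W)}.
\]
In particular, the bijection respects dual pairs and centers. It carries
$\D_{(H,W)}$ onto the set of invariant subalgebras $B$ for which
$Z_0(B)=\Theta_{(H,W,F1_W)}$.
\end{thm}

\begin{proof}
Every subalgebra is finite-dimensional and so has a minimal ideal. Hence the
map is surjective by Proposition~\ref{T:ideal}.

Let $B=\Theta_{(H,W,C)}$ with $C$ simple. The factors $g\cdot C$ are minimal
ideals of $B$. There are no others, since a minimal ideal has nonzero product
with some factor and must then equal it. Thus $B$ determines the subset $C$
of $A$ up to translation. This subset determines the triple, because $W=CV$
and $H$ is the stabilizer of $C$. So the map is injective.

An element of $Z_A(B)$ commutes with the projections $g\cdot e\in B$, so it
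is block diagonal. A block diagonal operator centralizes $B$ exactly when its
block on each $gW$ centralizes $g\cdot C$, that is, lies in $g\cdot C'$. This
proves the first formula, and intersecting with $B$ proves the second. The
only nonzero central idempotent of a simple algebra is its identity, so the
central primitive idempotents of $B$ are the $g\cdot e$. This proves the
third. The three triples on the right are simple, since $Z(C)$ and
$F1_W=Z_0(C)$ are fields and the centralizer theorem applies to $C'$. That
theorem and the first formula, applied to $C'$, also give $Z_A(Z_A(B))=B$.

Finally, let $B$ come from an arbitrary simple triple $(K,U,E)$. Then
$Z_0(B)=\Theta_{(K,U,F1_U)}$. By injectivity, this equals
$\Theta_{(H,W,F1_W)}$ if and only if $(K,U)$ is conjugate to $(H,W)$, which
means that the orbit of $(K,U,E)$ lies in $\D_{(H,W)}$.
\end{proof}

The structure theorem \cite[Theorem 3.8]{S} is an immediate consequence.

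\begin{cor}
Every invariant subalgebra $B$ is symmetrically embedded: it is a product of
isomorphic simple algebras, and all simple $B$-modules have the same
multiplicity in $V$.
\end{cor}

\begin{proof}
Write $B=\Theta_{(H,W,C)}$ with $C$ simple. The factors $g\cdot C$ are
isomorphic $F$-algebras, so their simple modules have a common dimension $d$
over $F$. The isotypic component of $V$ belonging to $g\cdot C$ is $gW$, so
each multiplicity is $(\dim_FW)/d$.
\end{proof}

\begin{rem}
The word ``simple'' is missing from the sentence defining $\D$ in the
preprint of \cite{S}, though the surrounding discussion assumes it. It is
needed for injectivity, since $B=\Theta_{(G,V,B)}$ for every invariant
subalgebra $B$.
\end{rem}

\section{Invariant subalgebras over algebraically closed fields}

In this section, $F$ is algebraically closed. Thus $D=F$, and $V$ is
irreducible. An isomorphism of projective representations will mean a linear
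bijection which intertwines the given operators exactly.

Fix an inducing pair $(H,W)$ with projection $e$. If $U\subseteq W$ is a
nonzero $H$-invariant subspace, then its translates span $V$, and
\eqref{E:sum} forces $U=W$. So $W$ is irreducible. Moreover, the subspace $W$
is determined by its isomorphism class. Indeed, let $f:W\to V$ be a linear
map commuting with $\rho(H)$. Then $\sum_{gH\in G/H}g\cdot(fe)$ is fixed by
$G$, so it is a scalar by Schur's lemma. It agrees with $f$ on $W$, whence
$f(W)\subseteq W$. We may therefore regard $W$ either as a subspace of $V$ or
as an isomorphism class of representations with $\Ind_H^G(W)\cong V$.

It remains to find the simple $H$-invariant subalgebras of $\End_F(W)$.

\begin{defn}
A \emph{factorization} of $W$ is a pair of projective representations
$(W_1,\rho_1)$ and $(W_2,\rho_2)$ of $H$ such that $W_1\ot W_2\cong W$. It is
\emph{equivalent} to $(W_1',W_2')$ if $\rho_1'\cong\lambda\rho_1$ and
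$\rho_2'\cong\lambda^{-1}\rho_2$ for some function $\lambda:H\to F^*$.
\end{defn}

Both factors are irreducible because $W$ is. By Schur's lemma, an isomorphism
$\phi:W_1\ot W_2\to W$ is unique up to a scalar. Hence
\[
C(W_1,W_2)=\phi\,(\End_F(W_1)\ot1)\,\phi^{-1}
\]
is a well-defined simple $H$-invariant subalgebra of $\End_F(W)$. Its center
is $F1_W$, and its centralizer is $C(W_2,W_1)$. It depends only on the
equivalence class of the factorization, since twisting by
$(\lambda,\lambda^{-1})$ does not change $\rho_1\ot\rho_2$.

\begin{prop}\label{T:tensor}
Every simple $H$-invariant subalgebra of $\End_F(W)$ is equal to
$C(W_1,W_2)$ for exactly one equivalence class of factorizations.
\end{prop}

\begin{proof}
We use the following observation twice. Suppose that a linear bijection
$t:X_1\ot X_2\to Y_1\ot Y_2$ of nonzero finite-dimensional spaces conjugates
$\End_F(X_1)\ot1$ onto $\End_F(Y_1)\ot1$. By Skolem--Noether, the resulting
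algebra isomorphism is conjugation by a linear bijection $a:X_1\to Y_1$. Then
$(a^{-1}\ot1)t$ commutes with $\End_F(X_1)$, so it has the form $1\ot b$.
Thus $t=a\ot b$. As for any nonzero pure tensor, the pair $(a,b)$ is unique
up to replacement by $(\mu a,\mu^{-1}b)$ with $\mu\in F^*$.

Let $C$ be simple and $H$-invariant. Since $F$ is algebraically closed,
Wedderburn's theorem gives $C\cong\End_F(W_1)$ for a vector space $W_1$, and
the $C$-module $W$ is a direct sum of copies of $W_1$. We may thus write
$W=W_1\ot W_2$ with $C=\End_F(W_1)\ot1$. Each $\rho(h)|_W$ normalizes $C$, so
it equals $\rho_1(h)\ot\rho_2(h)$, where we take $\rho_i(1)=1$. The
uniqueness of the factors up to scalars shows that the $\rho_i$ are
projective representations. Hence $C=C(W_1,W_2)$.

Suppose that $C(W_1,W_2)=C(W_1',W_2')$, with isomorphisms $\phi$ and $\phi'$.
The observation gives $(\phi')^{-1}\phi=a\ot b$, and therefore
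\[
a\rho_1(h)a^{-1}\ot b\rho_2(h)b^{-1}=\rho_1'(h)\ot\rho_2'(h)
\qquad(h\in H).
\]
Comparing factors yields the required function $\lambda$.
\end{proof}

Choose one inducing pair from each conjugacy class. Let $\mathscr F$ be the
set of quadruples $(H,W,W_1,W_2)$ in which $(H,W)$ is a chosen pair and
$(W_1,W_2)$ is a factorization of $W$, taken up to equivalence. We obtain the
explicit classification \cite[Theorem 3.25]{S}.

\begin{thm}[Sage]
Let $F$ be algebraically closed. Then
$(H,W,W_1,W_2)\mapsto\Theta_{(H,W,C(W_1,W_2))}$ is a bijection from
$\mathscr F$ onto the set of invariant subalgebras of $A$. Passing to the
centralizer interchanges $W_1$ and $W_2$. The quadruples beginning with
$(H,W)$ correspond to the invariant subalgebras with center
$\Theta_{(H,W,F1_W)}$.
\end{thm}

\begin{proof}
The stabilizer of a pair $(H,W)$ is $H$, which fixes every simple triple
$(H,W,C)$. So each orbit in $\D$ contains exactly one triple beginning with a
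chosen pair. Now combine Theorem~\ref{T:main} with
Proposition~\ref{T:tensor}, noting that $Z(B)=Z_0(B)$ here.
\end{proof}

\begin{rem}
Sage describes factorizations by lifting $W$ to a linear representation of a
generalized covering group of $H$. This gives the same classes. A linear lift
of $\rho_1$ determines a unique linear lift of $\rho_2$ with the prescribed
tensor product, and two lifts of $\rho_1$ differ by a linear character.
Conversely, the factors of the lift of $W$ are irreducible, so by Schur's
lemma they descend to projective representations of $H$.
\end{rem}

The earlier formulation \cite[Theorem 3.23]{S} speaks of taking each $W_i$ up
to projective equivalence. It must be read with the two twists inverse to
each other, as above. We close with an example showing that independent
twists can change the subalgebra.

\begin{eg}
Let $F=\C$, and let $G=H$ be the group of signed permutation matrices on
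$W_2=\C^4$. Write $\sigma_g\in S_4$ for the permutation underlying $g$ and
$\varepsilon(g)$ for its sign. Realize $S_4$ as the rotation group of a cube
centered at $0$ in the space of traceless Hermitian $2\times2$ matrices.
Since $SO(3)=PU(2)$, this makes $W_1=\C^2$ a projective representation of
$G$. The vertices $v_1,\dots,v_4$ of an inscribed regular tetrahedron are
invertible, no two of them commute, and
$g\cdot v_i=\varepsilon(g)v_{\sigma_g(i)}$.

The representation $V=W_1\ot W_2$ is irreducible. Indeed, the diagonal
matrices in $G$ split it into four eigenspaces $W_1\ot\C\delta_i$, where the
$\delta_i$ are the standard basis vectors. These are permuted transitively,
and the stabilizer of each acts on $W_1$ through $S_3$. This action is
irreducible, because a finite rotation group fixing a point of the sphere is
cyclic.

The invertible operator $u=\sum_iv_i\ot E_{ii}$ satisfies
$g\cdot u=\varepsilon(g)u$, so it is an isomorphism from
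$(\varepsilon W_1)\ot W_2$ to $V$. Consequently, $C(\varepsilon W_1,W_2)$
contains
\[
u(v_1\ot1)u^{-1}=\sum_iv_iv_1v_i^{-1}\ot E_{ii}.
\]
The first two blocks of this operator differ, so it does not lie in
$C(W_1,W_2)=\End_\C(W_1)\ot1$.
\end{eg}

\end{document}
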